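\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Resolutions via CAT(0) complexes and in natural characteristic]{Resolutions for representations via CAT(0) complexes and in natural characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer and Solleveld proved that consistent systems of idempotents give acyclic cosheaves and sheaves on convex subcomplexes of a Bruhat--Tits building. We extend their theorem to all locally finite CAT(0) polyhedral complexes, by way of a necessary and sufficient criterion that involves no idempotents. This gives resolutions of the kind conjectured by Hristova and Rumynin, in particular for complete Kac--Moody groups. For the universal module of a split simple \(p\)-adic group in characteristic~\(p\), we show that exactness on convex subcomplexes holds in types \(A_1\) and~\(A_2\) and fails in all other cases, except possibly type~\(A_3\) with residue field~\(\F_2\). We also disprove the conjecture (sur) of Ollivier and Schneider.
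\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let \(G\) be a reductive \(p\)-adic group. Schneider and Stuhler~\cite{SS} resolved smooth representations of~\(G\) by cellular chain complexes on its building, and Vign\'eras~\cite{Vig} extended this to coefficient fields of characteristic different from~\(p\). Meyer and Solleveld~\cite{MS} traced the exactness back to a consistency property of a system of idempotents \(e_\sigma\in\End(V)\). Their main theorem \cite[Theorem 2.4]{MS} says that the cosheaf and the sheaf with values \(e_\sigma V\) are acyclic on every convex subcomplex~\(\Sigma\), and that \(\sum_{\sigma\in\Sigma}e_\sigma V\) is a direct summand of~\(V\) for finite~\(\Sigma\).

This theorem has since been adapted in several ways. Bezrukavnikov, Kazhdan and Varshavsky~\cite{BKV} and Bestvina and Savin~\cite{BS} treat subdivided buildings and fractional depth, and Lanard~\cite{Lan} treats coefficient systems that are not given inside a representation. An earlier local criterion for acyclicity in type~\(\tilde A_d\) is due to Gro\ss e-Kl\"onne~\cite{GK}. All these results concern affine buildings. With Kac--Moody groups in mind, Hristova and Rumynin conjectured an analogue for CAT(0) complexes and proved it in dimension one \cite[Conjecture 5.4 and Theorem 5.5]{HR}.

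Our first goal is to dispense with the building. Let \(X\) be any locally finite CAT(0) polyhedral complex. We characterise the cosheaves of subgroups of an Abelian group that give resolutions on all closed convex subsets of~\(X\) (Theorem~\ref{the:criterion}). From this we deduce all assertions of the Meyer--Solleveld theorem for idempotents that satisfy
\[
e_xe_ze_y=e_xe_y\qquad\text{whenever \(z\) lies on the geodesic \([x,y]\)}
\]
(Theorem~\ref{the:main}). This condition is also necessary for their alternating sum formula to give support projections for all compact convex sets. The resolutions are chain homotopy equivalences, so that we need neither an Abelian category nor exact products and coproducts. The conjecture of Hristova and Rumynin follows for polyhedral complexes, with its geodesic hypothesis imposed on all pairs of points. Imposing it only on vertices, which is enough in a building, is not enough in general (Example~\ref{exa:annulus}). Our proof sweeps out a convex set by balls, in the spirit of the Morse theory in~\cite{BB}.

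Our second goal is to find out what remains when \(p\) is not invertible. The basic case is the universal module \(V=k[G/I]\), where \(I\) is a pro-\(p\) Iwahori subgroup of a split group and \(k\) has characteristic~\(p\). Its chain complex is exact on the whole building \cite[Remark 3.2]{OS1} and, in rank one, on subtrees \cite[Lemma 2.2]{OS2}. Jones~\cite{Jones} conjectured exactness on all \(I\)-invariant sets of chambers that lie between two consecutive gallery balls around the base chamber. We prove exactness on every convex subcomplex in type~\(A_2\). In the other irreducible types of rank at least two we find a convex subcomplex where it fails, leaving only type~\(A_3\) with residue field~\(\F_2\) undecided (Theorem~\ref{the:modp}). Except in type~\(A\) with residue field~\(\F_2\), this subcomplex is the star of a panel, which refutes Jones's conjecture.

Ollivier and Schneider~\cite{OS2} introduced a weak substitute for the missing idempotents, called (sur): the Hecke algebra~\(V^I\) should be a direct summand of~\(V\) as a module over itself. They proved it in rank one, and it is recorded as an open conjecture in~\cite{Jones}. We show that it is false for \(\SL_3(\Q_p)\) with \(p\) odd (Theorem~\ref{the:sur}).

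\subsection{Notation and basic setup}

\subsubsection{Convex sets}

Let \(X\) be a locally finite complex of Euclidean or hyperbolic convex polytopes whose length metric~\(d\) is complete and CAT(0), see~\cite{BH}. Cells are open, \(\sigma\prec\tau\) means \(\sigma\subseteq\bar\tau\), and \(\sigma(x)\) is the cell containing the point~\(x\). We only use the following standard facts.
\begin{itemize}
\item[(X1)] Closed balls are compact and meet finitely many cells. A small ball around~\(x\) meets only cells \(\tau\succ\sigma(x)\).
\item[(X2)] Closed cells are convex, and \((x,y]\subseteq\tau\) if \(x\in\bar\tau\) and \(y\in\tau\).
\item[(X3)] If \(x\ne y\) lie in a closed ball, then \((x,y)\) lies in the corresponding open ball. Hence nearest points in compact convex sets are unique.
\end{itemize}
For \(x\neq y\), all points of \((x,y]\) close to~\(x\) lie in one cell \(\omega(x,y)\succ\sigma(x)\). For \(B\subseteq X\), let \(P(B)\) be the partially ordered set of cells that meet~\(B\). For data indexed by cells, we abbreviate the index \(\sigma(x)\) to~\(x\).

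\subsubsection{Chain complexes}

A \emph{cosheaf in} an Abelian group~\(V\) is a family of subgroups \(V_\sigma\subseteq V\) with \(V_\tau\subseteq V_\sigma\) for \(\sigma\prec\tau\). For a set~\(P\) of cells, put
\[
V(P)=\sum_{\sigma\in P}V_\sigma,\qquad
C_k(P)=\bigoplus_{\sigma_0\precneqq\dots\precneqq\sigma_k\text{ in }P}V_{\sigma_k},
\]
with the simplicial boundary map. We call \(P\) \emph{exact} if the augmentation \(C_*(P)\to V(P)\) is a resolution. If \(P\) has a least element, then it is exact: inserting that element at the start of a chain is a contraction.

For a subcomplex~\(\Sigma\), barycentric subdivision maps the cellular chain complex \(\bigoplus_{\sigma\in\Sigma}V_\sigma\) to \(C_*(P(\Sigma))\). Filtering by the dimension of the largest cell shows that this map is a quasi-isomorphism. So \(\Sigma\) is exact if and only if its cellular chain complex resolves \(\sum_{\sigma\in\Sigma}V_\sigma\).

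\section{Natural resolutions on CAT(0) complexes}

\subsection{Separating cosheaves and geodesic systems of idempotents}

A point~\(x\) of a compact convex set~\(B\) is called \emph{remote} if it maximises \(d(o,\cdot)\) on~\(B\) for some \(o\in B\).

\begin{definition}
A cosheaf in~\(V\) is \emph{separating} if, for every remote point~\(x\) of every compact convex set~\(B\),
\begin{equation}\label{eq:sep}
V_x\cap\sum_{y\in B\setminus\{x\}}V_y\subseteq\sum_{y\in B\setminus\{x\}}V_{\omega(x,y)}.
\end{equation}
\end{definition}

\begin{theorem}\label{the:criterion}
A cosheaf in~\(V\) is separating if and only if \(P(B)\) is exact for all closed convex subsets \(B\subseteq X\).
\end{theorem}

Now let \(V\) be an object of an additive category~\(\mathcal C\) in which idempotents split. A \emph{system of idempotents} consists of idempotents \(e_\sigma\in\End(V)\) with \(e_\sigma e_\tau=e_\tau=e_\tau e_\sigma\) for \(\sigma\prec\tau\). As in~\cite{MS}, the objects \(e_\sigma V\) form a cosheaf~\(\Gamma\) with the inclusions and a sheaf~\(\hat\Gamma\) with the projections.

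\begin{definition}
The system is \emph{geodesic} if \(e_xe_ze_y=e_xe_y\) for all \(x,y\in X\) and \(z\in[x,y]\).
\end{definition}

This is equivalent to
\begin{equation}\label{eq:first}
e_xe_y=e_{\omega(x,y)}e_y,\qquad e_ye_x=e_ye_{\omega(x,y)}\qquad\text{for all }x\ne y.
\end{equation}
Indeed, taking \(z\) close to~\(x\) gives~\eqref{eq:first}. Conversely, \eqref{eq:first} applied to the pairs \((z,y)\) and \((z,x)\) shows that \(z\mapsto e_xe_ze_y\) is locally constant on \([x,y]\).

For a finite set~\(P\) of cells, let
\[
u_P=\sum_{\sigma_0\precneqq\dots\precneqq\sigma_k\text{ in }P}(-1)^ke_{\sigma_k}.
\]
We say that \(u_P\) is a \emph{support projection} if \(u_Pe_\sigma=e_\sigma=e_\sigma u_P\) for all \(\sigma\in P\). Then \(u_P\) is idempotent. If \(\mathcal C\) is Abelian, its image is \(\sum_{\sigma\in P}e_\sigma V\) and its kernel is \(\bigcap_{\sigma\in P}\ker e_\sigma\).

\begin{theorem}\label{the:main}
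A system of idempotents on~\(X\) is geodesic if and only if \(u_{P(B)}\) is a support projection for every compact convex set~\(B\).

Assume this, let \(\Sigma\) be a convex subcomplex and \(o\in\Sigma\), and let \(u_n\) be the support projection for \(\{x\in\Sigma\mid d(o,x)\le n\}\).
\begin{itemize}
\item If \(\mathcal C\) has countable coproducts, then the augmentation of the cellular chain complex is a chain homotopy equivalence \(C_*(\Sigma,\Gamma)\to\varinjlim u_nV\).
\item If \(\mathcal C\) has countable products, then the augmentation of the cellular cochain complex is a chain homotopy equivalence \(\varprojlim u_nV\to C^*(\Sigma,\hat\Gamma)\).
\item If \(\Sigma\) is finite, then both statements hold without conditions on~\(\mathcal C\), and both limits are the image of the support projection
\(u_\Sigma=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}e_\sigma\). In particular, they form a direct summand of~\(V\).
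\end{itemize}
\end{theorem}

\subsection{Some examples of geodesic systems}

\begin{example}
A consistent system on a Bruhat--Tits building satisfies \(e_\sigma e_\omega e_\tau=e_\sigma e_\tau\) whenever \(\omega\) lies in all apartments containing \(\sigma\) and~\(\tau\) \cite[Proposition 2.2]{MS}. Hence it is geodesic, and Theorem~\ref{the:main} contains \cite[Theorem 2.4]{MS}.
\end{example}

\begin{example}\label{exa:groups}
Let a totally disconnected locally compact group~\(G\) act on~\(X\) by cellular isometries. Let \(K_\sigma\) be compact subgroups with
\begin{equation}\label{eq:groups}
K_{g\sigma}=gK_\sigma g^{-1},\qquad K_\sigma\subseteq K_\tau\ \text{ for }\sigma\prec\tau,\qquad K_{\omega(x,y)}\subseteq K_x\cdot K_y.
\end{equation}
Let \(R\) be a commutative ring in which the indices of all open subgroups of all~\(K_\sigma\) are invertible. On a smooth \(R\)-linear representation, let \(e_\sigma\) be the average over~\(K_\sigma\). Then \(e_xge_y=e_xe_y\) and \(e_yg^{-1}e_x=e_ye_x\) for \(g\in K_{\omega(x,y)}\). Averaging over~\(g\) gives~\eqref{eq:first}, so the system is geodesic.
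\end{example}

\begin{example}\label{exa:KM}
Let \(G\) be a complete Kac--Moody group over a finite field of characteristic~\(p\), and let \(X\) be the Davis realisation of its building \cite{Dav,RR}. A cell~\(\sigma\) is a chain of spherical residues. Let \(K_\sigma\) be the pro-\(p\) radical of the stabiliser of the smallest one. The first two conditions in~\eqref{eq:groups} are clear. For the third, take an apartment containing \(x\) and~\(y\). By the Levi decomposition of spherical parabolic subgroups, \(K_{\omega(x,y)}=K_x\cdot U\), where \(U\) is generated by the root groups~\(U_a\) such that \(x\) lies on the wall of~\(a\) and \(\omega(x,y)\) lies in the open half-apartment~\(a\). The opposite closed half-apartment is convex and contains~\(x\), so it cannot contain~\(y\). Thus \(U_a\subseteq K_y\), and~\eqref{eq:groups} holds.
\end{example}

\begin{example}\label{exa:annulus}
It is not enough to require~\eqref{eq:groups} for vertices \(x,y\). Let \(abc\) be an equilateral triangle in the plane with centre~\(0\). Triangulate the triangle with corners \(2a,2b,2c\) by joining \(0\) to \(a,b,c\) and cutting each of the three remaining trapezoids along a diagonal. Let \(G=\Z/2\) act trivially. Put \(K_\sigma=G\) if \(0\) is a vertex of~\(\sigma\), and \(K_\sigma=1\) otherwise. No geodesic between two nonzero vertices starts in a cell with vertex~\(0\), so~\eqref{eq:groups} holds for all pairs of vertices. But for the sign representation, the cosheaf \(V^{K_\sigma}\) is constant on an annulus and zero elsewhere. Hence \(\Ho_1\neq0\).
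\end{example}

\subsection{Sweeping out a convex set}

Let \(B\) be compact and convex, \(o\in B\) and \(P=P(B)\). For \(\sigma\in P\), let \(x_\sigma\) be the point of \(B\cap\bar\sigma\) nearest to~\(o\). Put \(r(\sigma)=d(o,x_\sigma)\) and \(r=\max_\sigma r(\sigma)\). If \(r=0\), then \(\sigma(o)\) is the least element of~\(P\). Otherwise, list the distinct points~\(x_\sigma\) with \(r(\sigma)=r\) in any order as \(x_1,\dotsc,x_n\), and define
\begin{gather*}
P_0=\{\sigma\in P\mid r(\sigma)<r\},\qquad S_i=\{\sigma\in P\mid\sigma\succ\sigma(x_i)\},\\
D_i=S_i\cap P_0,\qquad P_i=P_{i-1}\cup S_i.
\end{gather*}

\begin{lemma}\label{lem:sweep}
Assume \(r>0\).
\begin{enumerate}
\item[(a)] We have \(P_i\setminus P_{i-1}=\{\sigma\mid x_\sigma=x_i\}\), \(P_n=P\) and \(P_{i-1}\cap S_i=D_i\). Every chain in~\(P_i\) lies in \(P_{i-1}\) or in~\(S_i\).
\item[(b)] If \(y\in B\setminus\{x_i\}\) and \(d(o,y)\le r\), then \(\omega(x_i,y)\in D_i\).
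\item[(c)] The sets \(P_0\) and~\(D_i\) are proper subsets of~\(P\) of the form \(P(B')\) with \(B'\) compact and convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(\sigma\in S_i\), then \(x_i\in B\cap\bar\sigma\). By uniqueness of nearest points, either \(r(\sigma)<r\) or \(x_\sigma=x_i\). Conversely, \(x_\sigma=x_i\) implies \(\sigma\in S_i\setminus P_0\). This gives the three identities. Since \(r(\tau)\le r(\sigma)\) for \(\sigma\prec\tau\), all \(P_i\) and~\(S_i\) are closed upwards in~\(P\). So a chain lies in any of these sets that contains its least element.

(b) By (X3), the segment \((x_i,y)\subseteq B\) has distance less than~\(r\) from~\(o\).

(c) By (X2), \(B\cap\sigma\) is dense in \(B\cap\bar\sigma\) for \(\sigma\in P\). Hence each \(\sigma\in P_0\) contains a point \(y_\sigma\in B\) with \(d(o,y_\sigma)<r\). Let \(N\) be a closed ball around~\(x_i\) as in~(X1). If \(\sigma\in D_i\), then \((x_i,y_\sigma]\) lies in \(B\cap\sigma\), has distance less than~\(r\) from~\(o\), and meets~\(N\). Thus \(P_0=P(B\cap N')\) and \(D_i=P(B\cap N\cap N')\), where \(N'\) is a closed ball around~\(o\) of radius slightly less than~\(r\). Finally, \(P_0\neq P\) by the definition of~\(r\).
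\end{proof}

\subsection{Support projections}

We prove the first assertion of Theorem~\ref{the:main}. Let the system be geodesic, \(P=P(B)\) and \(\tau\in P\). We show \(u_Pe_\tau=e_\tau\) by induction on the size of~\(P\). The identity \(e_\tau u_P=e_\tau\) then follows by passing to the opposite ring.

If a set of cells has a least element~\(\sigma\), its alternating sum is~\(e_\sigma\), because all chains other than \(\{\sigma\}\) cancel in pairs. Choose \(o\in B\cap\tau\). If \(r=0\), then \(u_P=e_\tau\). Otherwise Lemma~\ref{lem:sweep}(a) gives
\[
u_P=u_{P_0}+\sum_{i=1}^n(e_{x_i}-u_{D_i}).
\]
We have \(\tau\in P_0\), and \(\omega=\omega(x_i,o)\) lies in~\(D_i\). By induction, \(u_{P_0}e_\tau=e_\tau\) and \(u_{D_i}e_\omega=e_\omega\). Since all cells in~\(D_i\) have \(\sigma(x_i)\) as a face, \eqref{eq:first} yields
\[
u_{D_i}e_\tau=u_{D_i}e_{x_i}e_\tau=u_{D_i}e_\omega e_\tau=e_\omega e_\tau=e_{x_i}e_\tau.
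\]
Hence \(u_Pe_\tau=e_\tau\).

Conversely, assume that the formula gives support projections for all segments. Let \(x\ne y\) and \(\omega=\omega(x,y)\). There is nothing to prove if \(\omega=\sigma(x)\). Otherwise, pick \(x'\in(x,y]\) close to~\(x\). By (X2), \(P([x,y])\) is the disjoint union of \(P([x',y])\) and \(\{\sigma(x)\}\), and \(\omega\) is the only cell of the former set that is comparable with~\(\sigma(x)\). So the two support projections differ by \(e_x-e_\omega\). Both act as a two-sided unit on~\(e_y\), which gives~\eqref{eq:first}.

\subsection{Proof of exactness}

\begin{proof}[Proof of Theorem~\ref{the:criterion}]
In the situation of Lemma~\ref{lem:sweep}, there is a short exact sequence
\[
0\to C_*(D_i)\to C_*(P_{i-1})\oplus C_*(S_i)\to C_*(P_i)\to0.
\]
The set~\(S_i\) is exact with \(V(S_i)=V_{x_i}\). Assume that \(D_i\) is exact. Since \(V(D_i)\to V_{x_i}\) is injective, we get \(\Ho_k(P_i)\cong\Ho_k(P_{i-1})\) for \(k\ge1\) and an exact sequence
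\[
0\to V(D_i)\to\Ho_0(P_{i-1})\oplus V_{x_i}\to\Ho_0(P_i)\to0.
\]
In particular, \(\Ho_0(P_{i-1})\) embeds in \(\Ho_0(P_i)\). Therefore, if \(D_i\) is exact, then
\begin{equation}\label{eq:step}
P_i\text{ is exact}\iff P_{i-1}\text{ is exact and }V_{x_i}\cap V(P_{i-1})=V(D_i).
\end{equation}

Let the cosheaf be separating. A closed convex set is an increasing union of compact ones and homology commutes with such unions, so we may assume \(B\) compact. We use induction on the size of \(P(B)\). The case \(r=0\) is clear. If \(r>0\), then \(P_0\) and all~\(D_i\) are exact by Lemma~\ref{lem:sweep}(c). The point~\(x_i\) is remote in \(B_r=\{y\in B\mid d(o,y)\le r\}\), and
\[
V(P_{i-1})=V(P_0)+\sum_{j<i}V_{x_j}\subseteq\sum_{y\in B_r\setminus\{x_i\}}V_y.
\]
So \eqref{eq:sep} and Lemma~\ref{lem:sweep}(b) give \(V_{x_i}\cap V(P_{i-1})=V(D_i)\). By~\eqref{eq:step}, the sets \(P_1,\dotsc,P_n=P\) are exact.

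Conversely, assume exactness for all closed convex sets, and let \(x\) maximise \(d(o,\cdot)\) on~\(B\). The inclusion~\eqref{eq:sep} is trivial if \(B=\{x\}\) or if \(\sigma(x)\) contains another point of~\(B\). Otherwise \(B\cap\overline{\sigma(x)}=\{x\}\) by (X2). Then \(r=d(o,x)>0\), and we may arrange \(x_n=x\). Let \(y\in B\setminus\{x\}\). If \(\sigma(y)\in S_n\), then \(\sigma(y)=\omega(x,y)\in D_n\). So \(\sigma(y)\in P_{n-1}\) in any case. By~\eqref{eq:step}, the left side of~\eqref{eq:sep} is contained in \(V(D_n)\). This is contained in the right side, because each \(\sigma\in D_n\) equals \(\omega(x,y)\) for \(y\in B\cap\sigma\).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{the:main}]
Let \(A=\End(V)\). The right ideals \(e_\sigma A\) form a cosheaf in~\(A\). It is separating: if \(a\in e_xA\) and \(a=\sum a_y\) with \(a_y\in e_yA\), then
\[
a=\sum e_xe_ya_y=\sum e_{\omega(x,y)}a_y
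\]
by~\eqref{eq:first}. Hence the cellular chain complex \(\bigoplus_{\sigma\in\Sigma}e_\sigma A\) resolves
\[
\sum_{\sigma\in\Sigma}e_\sigma A=\bigcup_nu_nA=\bigoplus_{n\ge0}(u_n-u_{n-1})A,\qquad u_{-1}=0.
\]
Here we use \(u_nu_{n+1}=u_n=u_{n+1}u_n\). The augmented complex is exact, bounded below and consists of projective modules, so it is contractible. Its terms are countable direct sums of modules \(eA\) with idempotents~\(e\). Homomorphisms between such sums are given by matrices over~\(A\) with finite columns, so \(eA\mapsto eV\) extends to an additive functor from these sums to~\(\mathcal C\). This functor carries the contraction to \(C_*(\Sigma,\Gamma)\to\varinjlim u_nV\).

The statement about cochains is the same statement in the opposite category; this device is from~\cite{MS}. If \(\Sigma\) is finite, only finite sums occur. Moreover, the chains with largest element~\(\tau\) are the open simplices that subdivide~\(\tau\), so they contribute \((-1)^{\dim\tau}e_\tau\) to \(u_{P(\Sigma)}\).
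\end{proof}

\section{Serre subcategories of smooth representations}

\begin{corollary}\label{cor:Serre}
Let \(G\), \((K_\sigma)\) and~\(R\) be as in Example~\textup{\ref{exa:groups}}. For every smooth \(R\)-linear representation~\(V\), the cellular chain complex of~\(X\) with coefficients \(V^{K_\sigma}\) is a resolution of \(\sum_\sigma V^{K_\sigma}\). The representations with \(V=\sum_\sigma V^{K_\sigma}\) form a Serre subcategory.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{the:main}. For the second, we argue as in \cite[Theorem 3.1]{MS}. The complex augmented by~\(V\) is an exact functor of~\(V\), and it is acyclic precisely when \(V\) lies in the subcategory. So if two terms of a short exact sequence lie in the subcategory, so does the third. Closure under quotients is obvious, and closure under subobjects and extensions follows.
\end{proof}

By Example~\ref{exa:KM}, this applies to complete Kac--Moody groups over finite fields of characteristic~\(p\) and to every ring~\(R\) containing~\(1/p\).

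\section{The universal module in natural characteristic}

Let \(F\) be a non-Archimedean local field with residue field~\(\F_q\) of characteristic~\(p\). Let \(G\) be the group of \(F\)-points of a split connected reductive group with irreducible root system~\(\Phi\), and let \(X\) be its semisimple building. Let \(K_\sigma\) be the pro-\(p\) radical of the parahoric subgroup of~\(\sigma\). Fix a chamber~\(C\), and put \(I=K_C\) and \(T=G/I\). The element \(t=gI\) has stabiliser \(K_{D(t)}\), where \(D(t)=gC\). For an Abelian group~\(M\), let \(V=M[T]\) be the group of finitely supported functions \(T\to M\), and let \(V_\sigma=V^{K_\sigma}\).

\begin{theorem}\label{the:modp}
\begin{enumerate}
\item[(a)] If \(\Phi\) is of type \(A_1\) or~\(A_2\), then every convex subcomplex is exact, for all \(F\) and~\(M\).
\item[(b)] Let \(\Phi\) be of any other type, with \(q>2\) in type~\(A_3\). If \(M\) is a field of characteristic~\(p\), then some finite convex subcomplex is not exact. Unless \(\Phi\) is of type~\(A\) and \(q=2\), the star of a suitable panel is an example.
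\end{enumerate}
\end{theorem}

We recall some facts from Bruhat--Tits theory. The group~\(K_\sigma\) fixes all chambers containing~\(\sigma\), and it is generated by the groups~\(K_x\) for the vertices~\(x\) of~\(\sigma\). Relative to an apartment containing~\(\sigma\), it contains the affine root groups~\(U_a\) with \(a|_\sigma>0\). For \(\sigma\prec\tau\), it is normal in~\(K_\tau\), and the quotient is generated by the~\(U_a\) with \(a|_\sigma=0\) and \(a|_\tau>0\).

Let \(\proj_\sigma D\) be the chamber containing~\(\sigma\) that is closest to the chamber~\(D\). An affine root that vanishes on~\(\sigma\) and is positive on \(\proj_\sigma D\) is positive on~\(D\). Hence
\begin{equation}\label{eq:orbit}
K_Et=K_\sigma t\qquad\text{if }E=\proj_\sigma D(t).
\end{equation}
We call a panel~\(e\) of a chamber~\(E\) a \emph{descent} towards~\(D\) if \(\proj_eD\neq E\). There is a descent unless \(E=D\). Since the affine Weyl group is infinite, some panel of~\(E\) is not a descent.

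\subsection{Exactness in types \(A_1\) and \(A_2\)}

The first lemma holds in all types. It goes back to~\cite{SS}, see \cite[Remark 3.2]{OS1}. We give a short proof for arbitrary~\(M\).

\begin{lemma}\label{lem:global}
The cellular chain complex of~\(X\) is a resolution of~\(V\).
\end{lemma}

\begin{proof}
The complex is a direct sum of copies of~\(M\) indexed by the pairs \((\sigma,K_\sigma t)\). Filter it by the gallery distance from \(\proj_\sigma D(t)\) to~\(D(t)\). For \(\sigma\prec\tau\), the orbit \(K_\tau t\) is a union of \(K_\sigma\)-orbits. If the projections of \(D(t)\) to \(\sigma\) and~\(\tau\) differ, all of them have smaller filtration degree. If the projections agree, then \(K_\tau t=K_\sigma t\) by~\eqref{eq:orbit}.

So the associated graded complex is a direct sum over the pairs \((E,K_Et)\) with \(E\) a chamber. The summand consists of the \(M\)-valued chains on those faces of~\(E\) that lie in no descent towards~\(D(t)\). If \(E\ne D(t)\), these are the faces containing a fixed nonempty proper face, and the summand is acyclic. If \(E=D(t)\), we get all faces, with homology~\(M\) in degree~\(0\). The sum of these copies of~\(M\) maps isomorphically onto~\(V\).
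\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:modp}(a)}]
Let \(\Sigma\) be a nonempty convex subcomplex. Let \(\Sigma_n\) be spanned by the vertices at distance at most~\(n\) from~\(\Sigma\) in the \(1\)-skeleton. We show \(\Ho_k(\Sigma_n,\Sigma_{n-1})=0\) for \(k,n\ge1\). This implies \(\Ho_k(X,\Sigma)=0\) for \(k\geq1\), and then \(\Sigma\) is exact by Lemma~\ref{lem:global}. In a tree, each new vertex is attached by a single edge, and the claim is obvious. So let \(\Phi\) be of type~\(A_2\).

Then \(X\) is systolic, and convexity in the sense of~\cite{JS} agrees with ours. By \cite[Section 7]{JS}, each~\(\Sigma_n\) is convex, and for every simplex~\(\tau\) of~\(\Sigma_n\) disjoint from~\(\Sigma_{n-1}\), the vertices of~\(\Sigma_{n-1}\) that span a simplex with~\(\tau\) form a nonempty simplex. Call such a simplex~\(\tau\) \emph{outer}. Thus an outer vertex~\(z\) has either one neighbour or two adjacent neighbours in~\(\Sigma_{n-1}\), its \emph{lower neighbours}. There are no outer chambers, and an outer edge~\(e\) lies in exactly one chamber~\(D_e\) of~\(\Sigma_n\).

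The chambers of~\(\Sigma_n\) outside~\(\Sigma_{n-1}\) are the~\(D_e\) and the chambers \([z,y,y']\) spanned by an outer vertex and two lower neighbours. A relative \(2\)-cycle vanishes on~\(D_e\), as we see on the edge~\(e\). Then it vanishes on \([z,y,y']\), as we see on \([z,y]\). Hence \(\Ho_2(\Sigma_n,\Sigma_{n-1})=0\).

Next we claim that, for any chamber~\(D\), the outer edges~\(e\) with \(\proj_eD\ne D_e\) form a forest. A circuit of such edges would bound a nonzero integral \(2\)-chain in the contractible complex~\(\Sigma_n\). Let \(E\) be a chamber in its support that is farthest from~\(D\), and let \(e\) be a panel of~\(E\) with \(\proj_eD=E\). The other chambers containing~\(e\) are farther from~\(D\), so \(e\) belongs to the circuit. Then \(E=D_e\), a contradiction.

Now let \(c\) be a relative \(1\)-cycle. We show that \(c_e\in V_{D_e}\) for all outer edges~\(e\). Otherwise there is \(t\in T\) for which the finite set
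\[
\mathcal E=\{e\text{ outer edge}\mid c_e\text{ is not constant on }K_{D_e}t\}
\]
is nonempty. By~\eqref{eq:orbit}, \(\proj_eD(t)\neq D_e\) for \(e\in\mathcal E\). So \(\mathcal E\) is a forest, and some vertex~\(z\) lies on exactly one edge \(e\in\mathcal E\). Let \(K\) be the intersection of the groups \(K_{[z,y]}\) for the lower neighbours~\(y\) of~\(z\). Then \(K\subseteq K_{D_{e'}}\) for each outer edge~\(e'\) at~\(z\). Hence the coefficients of~\(c\) on all edges at~\(z\) other than~\(e\) are constant on~\(Kt\). The cycle condition at~\(z\) shows that \(c_e\) is constant on~\(Kt\), and therefore on \(K_eKt\).

Choose an apartment containing~\(D_e\) and the lower neighbours of~\(z\). We have \(K_{D_e}=K_eU_a\), where \(a\) vanishes on~\(e\) and is positive on~\(D_e\). Seen from~\(z\), the lower neighbours make angles \(\pi/3\) and possibly \(2\pi/3\) with~\(e\), on the side of~\(D_e\). So \(a\) is positive on them, and \(U_a\subseteq K\). Thus \(c_e\) is constant on \(K_{D_e}t\), contradicting \(e\in\mathcal E\).

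After subtracting a boundary, we may therefore assume that \(c\) vanishes on outer edges. If \(z\) has one lower neighbour~\(y\), then \(c_{[z,y]}=0\). If it has two, then the two coefficients agree up to sign and lie in \(V_{[z,y]}\cap V_{[z,y']}=V_{[z,y,y']}\). So \(c\) is a relative boundary.
\end{proof}

\subsection{Failure of exactness in other types}

\begin{proof}[Proof of Theorem~\textup{\ref{the:modp}(b)}]
The complex over a field of characteristic~\(p\) arises from that over~\(\F_p\) by extension of scalars. So we may take \(M=\F_q\).

Let \(a_0,\dotsc,a_d\) be the simple affine roots of~\(C\), with \(1-a_0\) the highest root and with cyclic numbering in type~\(A\). Let \(x_i\) be the vertex of~\(C\) with \(a_i(x_i)>0\). Put \(J=\{0,1\}\) if \(\Phi\) is of type~\(A\) and \(q=2\), and \(J=\{0\}\) otherwise. By our hypotheses, the extended Dynkin diagram has a node \(j\notin J\) that is not joined to~\(J\). Let \(J'\) be the set of nodes outside \(J\cup\{j\}\).

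Let \(z=x_j\), and let \(z'\) be its mirror image in the wall of~\(a_j\). Let \(\sigma\) be the simplex with vertices \(x_i\), \(i\in J\), and let \(\eta\) be the simplex with vertices \(z'\) and \(x_i\), \(i\in J'\). The union~\(\Sigma\) of the closed chambers containing~\(\eta\) is convex. The group~\(L'\) generated by the \(U_{\pm a_i}\), \(i\in J\), fixes \(z\) and~\(\eta\) and permutes these chambers transitively.

Let \(\bar G\) be the finite reductive quotient of the parahoric subgroup of~\(z\), and let \(\bar I\) be the image of~\(I\), so that \(\bar G/\bar I\subseteq T\). Let \(LU\) be the standard parabolic subgroup of~\(\bar G\) of type~\(J\), and let \(O\) be the \(LU\)-orbit of \(w_0\bar I\), where \(w_0\) represents the longest Weyl element. The stabiliser of \(w_0\bar I\) in~\(LU\) lies in~\(L\), so we get an equivariant map \(O\to LU/L\cong U\). For \(i\in J'\), let \(\lambda_i\colon\bar I\to\F_q\) be the homomorphism given by the coordinate of the simple root~\(a_i\). Pull \(\lambda_i|_U\) back to~\(O\), and let
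\[
f=\prod_{i\in J'}\lambda_i\ \text{ on }O,\qquad f=0\ \text{ on }T\setminus O.
\]
An element \(g\in\bar I\) shifts the function~\(\lambda_i\) on~\(O\) by the constant \(-\lambda_i(g)\). The image of~\(K_\sigma\) lies in the kernels of all~\(\lambda_i\), so \(f\in V_\sigma\). We claim that
\begin{equation}\label{eq:new}
f\notin\sum_{w\text{ vertex of }\eta}V_{[\sigma,w]}.
\end{equation}
Choose \(g_i\in U_{a_i}\subseteq K_{x_i}\) with \(\lambda_i(g_i)=1\) for \(i\in J'\), and \(g'\in U_{-a_j}\subseteq K_{z'}\) with \(g'z\neq z\). These elements lie in \(K_{[\sigma,\eta]}\), so they preserve each \(V_{[\sigma,w]}\). Hence \((1-g')\prod_i(1-g_i)\) kills the sum in~\eqref{eq:new}. But it maps \(f\) to \(1_O-1_{g'O}\). This is nonzero because the chambers of \(O\) and~\(g'O\) have different vertices of type~\(j\).

For \(k\in J\), the root~\(a_k\) is long. So the group \(\SL_2(\F_q)\) attached to~\(a_k\) fixes~\(\lambda_i\) if the nodes \(i\) and~\(k\) are not joined. If they are joined, then \(\lambda_i\) is a highest weight vector in a copy of the standard representation.

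Let \(J=\{0\}\), and let \(m\) be the number of neighbours of the node~\(0\). Then \(m=2\) in type~\(A\) and \(m=1\) otherwise, so \(m<q\). The \(L'\)-translates of~\(f\) span a quotient of the \(m\)th symmetric power of the standard representation, of dimension at most~\(q\). There are \(q+1\) vertices \(y=l_yx_0\) of~\(\Sigma\) outside~\(\eta\), with \(l_y\in L'\). Hence there is a nontrivial linear relation among the functions \(l_yf\in V_y\). It defines a \(0\)-chain in the kernel of the augmentation, which is not a boundary by~\eqref{eq:new}.

Let \(J=\{0,1\}\). Since \(q=2\), the function~\(lf\) depends only on the edge~\(l\sigma\). Consider the \(1\)-chain with coefficient~\(lf\) on each of the \(21\) edges~\(l\sigma\), \(l\in L'\). Each node of~\(J\) has exactly one neighbour in~\(J'\). So the three coefficients at any vertex are the three nonzero vectors of a two-dimensional \(\F_2\)-space, and their sum is zero. Thus the chain is a cycle. It is not a boundary by~\eqref{eq:new}.
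\end{proof}

\subsection{Failure of the splitting}

Let \(G=\SL_3(\Q_p)\), let \(k\) be a field of characteristic~\(p\), and let \(V=k[G/I]\). This is a right module over the Hecke algebra \(\Hecke\cong V^I\). Let \(T_{s_i}\in\Hecke\) be the generator for the panel of~\(C\) opposite the vertex of type~\(i\). The braid and quadratic relations~\cite{Vig2} show that there is a character~\(\chi\) of~\(\Hecke\) that is trivial on the finite torus and satisfies
\[
\chi(T_{s_0})=-1,\qquad\chi(T_{s_1})=\chi(T_{s_2})=0.
\]

\begin{theorem}\label{the:sur}
Let \(p\) be odd. Then \(V\otimes_\Hecke\chi=0\). Hence \(\chi\) is not a submodule of the \(I\)-invariants of any smooth representation, and \(\Hecke\) is not a direct summand of the \(\Hecke\)-module~\(V\).
\end{theorem}

So (sur) is false, although all convex subcomplexes are exact. The proof needs a lemma on finite planes.

\begin{lemma}\label{lem:plane}
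Let \(p\) be odd, and let \(f\) be an \(\F_p\)-valued function on the affine lines in~\(\F_p^2\). Assume that the sum of~\(f\) over the lines through any point is zero. Put
\[
m(\lambda)=\sum_{c\in\F_p}c\cdot f(\{\lambda=c\})
\]
for linear forms \(\lambda\neq0\), and \(m(0)=0\). Then there is \(a^*\in\F_p^2\) with \(m(\lambda)=\lambda(a^*)\) for all~\(\lambda\).
\end{lemma}

\begin{proof}
Clearly \(m\) is homogeneous. So it suffices to prove \(m(x+y)=m(x)+m(y)\) for any linear coordinates \(x,y\). Let \(w\) be the reduction of the integral polynomial \(((x+y)^p-x^p-y^p)/p\). For \(0\le i\le p\), the sum \(\sum_{s\in\F_p}s^i\) is \(-1\) if \(i=p-1\) and \(0\) otherwise. Hence the sum of~\(w\) over the line through \((x,y)\) with direction \((\alpha,\beta)\) is
\[
x\alpha^{p-1}+y\beta^{p-1}-(x+y)(\alpha+\beta)^{p-1}.
\]
This equals \(x+y\) if \(\alpha+\beta=0\), \(-x\) if \(\alpha=0\), \(-y\) if \(\beta=0\), and \(0\) otherwise. Therefore
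\[
0=\sum_aw(a)\sum_{\ell\ni a}f(\ell)=m(x+y)-m(x)-m(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:sur}}]
An \(I\)-fixed \(\chi\)-eigenvector in a representation gives a nonzero map on \(V\otimes_\Hecke\chi\). So does a retraction \(V\to\Hecke\) followed by~\(\chi\). Thus only the first assertion needs proof.

An \(\F_p\)-linear form on \(V\otimes_\Hecke\chi\) gives an \(\F_p\)-valued function~\(f\) on chambers such that the sum of~\(f\) over the \(p\) other chambers through the \(s_i\)-panel of a chamber~\(E\) is \(\chi(T_{s_i})f(E)\). For \(i=1,2\) this says that \(f(E)\) depends only on the vertex of type~\(0\) of~\(E\). For \(i=0\) it says that the sum of~\(f\) over the \(p+1\) vertices adjacent to any edge of type \(\{1,2\}\) vanishes. We must show that such a function~\(f\) on the vertices of type~\(0\) is zero. Otherwise we may assume \(f(x)=-1\), where \(x\) is the class of \(\Lambda=\Z_p^3\).

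The link of a neighbour~\(z\) of~\(x\) is a projective plane over~\(\F_p\). We regard its vertices of type~\(0\) as lines and \(x\) as the line at infinity. Then \(f\) satisfies the hypothesis of Lemma~\ref{lem:plane} and has sum~\(1\) on each parallel class. So there is an affine point~\(a_z^*\) such that, in each parallel class, the \(f\)-weighted barycentre is the line through~\(a_z^*\).

The neighbours of~\(x\) correspond to the points and lines of \(\mathbb P^2(\F_p)\). A point is given by a primitive vector \(v\in\Lambda\), with vertex \(z=\Z_pv+p\Lambda\). The affine points at~\(z\) are the lattices \(\Z_p(v+pa)+p^2\Lambda\), that is, the lifts of this point to \(\mathbb P^2(\Z/p^2)\). A line is given by a primitive linear form~\(\lambda\), with vertex \(z'=\ker(\lambda\bmod p)\). The affine points at~\(z'\) are the lattices \(\ker(\lambda+pb\bmod p^2)\), that is, the lifts of this line.

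Suppose \(\lambda(v)\equiv0\bmod p\). The \(p\) vertices other than~\(x\) that are adjacent to \([z,z']\) form a parallel class both at~\(z\) and at~\(z'\). The one through \(v+pa\) is \(\Z_p(v+pa)+pz'\), with affine coordinate \(\lambda(a)\bmod p\). The one through \(\lambda+pb\) is \(z\cap\ker(\lambda+pb\bmod p^2)\), with affine coordinate \(b(v)\bmod p\). They coincide if and only if \((\lambda+pb)(v+pa)\equiv0\bmod p^2\), that is,
\[
\lambda(a)+b(v)+\lambda(v)/p\equiv0\bmod p.
\]
This is an affine change of coordinate, so the barycentres computed at~\(z\) and at~\(z'\) agree. Hence the lifts \(a_z^*\) and~\(a_{z'}^*\) are incident.

We have thus lifted all points and lines of \(\mathbb P^2(\F_p)\) to \(\Z/p^2\), preserving incidence. The classical construction of von Staudt shows that this is impossible. After a projective transformation, the points \((1:0:0)\), \((0:1:0)\), \((0:0:1)\) and \((1:1:1)\) lift to the points with the same coordinates. Over \(\Z/p^2\), two points with distinct reductions lie on a unique line, and dually. So the lifting respects joins and intersections, and it preserves the coordinates of \((1:1:0)\) and of the affine lines \(y=0\) and \(y=1\). Join \((n:0:1)\) to \((1:1:0)\) and intersect with \(y=1\). Join the result to \((0:1:0)\) and intersect with \(y=0\). This gives \((n+1:0:1)\) in both planes. After \(p\) steps, we find that \((0:0:1)\) lifts to \((p:0:1)\), a contradiction.
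\end{proof}

\section{Conclusion and outlook}

The theorem of Meyer and Solleveld rests on nonpositive curvature alone. On any locally finite CAT(0) polyhedral complex, exactness on convex sets is equivalent to a separation property, and the formula for support projections is equivalent to an identity along geodesics. In characteristic~\(p\) the situation is more rigid. For the universal module, exactness on convex subcomplexes depends on the root system, and the splitting can fail even where exactness holds.

Two questions remain open here. We have not decided exactness in type~\(A_3\) with \(q=2\). And our disproof of (sur) uses that the projective plane over~\(\F_p\) does not lift to \(\Z/p^2\). It says nothing about \(\SL_3\) over a local field of characteristic~\(p\), where such lifts exist.

\end{document}
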